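# Zakharov–Ito equation and real Heisenberg ferromagnet-type equations: two-way equivalence, curve flows and N-soliton solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Zakharov–Ito equation (ZIE) is equivalent, in both directions, to a closed equation for one real spin. This is done in two geometries. In Minkowski space the spin is the tangent of a curve moving by a local arclength-preserving law, and the invariants of the curve are related to the ZIE fields by an invertible differential substitution. In Euclidean space the spin lies on the unit sphere and obeys a Möbius-invariant equation. We also construct globally smooth $N$-soliton solutions of the ZIE and of both spin equations on every background of positive density. Their collisions are proved to be elastic, and the phase shifts are computed as elliptic integrals.

## 1. Introduction

The Korteweg–de Vries (KdV) equation has several integrable two-component extensions. One of the oldest is the Zakharov–Ito equation (ZIE) [1]

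$$u_t+6uu_x+u_{xxx}+\tfrac12\rho\rho_x=0,\qquad \rho_t+2(u\rho)_x=0. \tag{1}$$

With $r=\rho^2/16$ it becomes

$$\mathcal E_1:=u_t+6uu_x+u_{xxx}+4r_x=0,\qquad \mathcal E_2:=r_t+2ur_x+4u_xr=0. \tag{2}$$

Conversely, (2) gives (1) wherever $r>0$. In (2) we allow $r$ to have either sign.

The model for a geometric description of such a system is the Heisenberg ferromagnet equation $iA_t+\frac12[A,A_{xx}]=0$, which is geometrically and gauge equivalent to the nonlinear Schrödinger equation [2, 3]. There one real spin obeys a closed equation and is the tangent of a real curve.

Umbetova et al. [4] proposed an analogue for the ZIE, called the Kuralay-I equation. It couples two complex matrices, and $u$ is expressed through the time derivative of one of them. For a real spectral parameter, the torsion in [4, Eqs. (40), (42)] is purely imaginary. The soliton given there corresponds to $u=\rho=0$.

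Our purpose is to obtain a real equivalence with a single spin, valid for all smooth solutions, and to find the multi-solitons with $\rho\neq0$.

Curve flows in Minkowski space are known for equations of nonlinear Schrödinger, modified KdV and KdV type [5, 6, 7]. Projective and conformal curve flows of KdV type are studied in [8, 9]. We use the Schwarzian description of KdV from these works and Sym's formula [10].

For the ZIE itself, global well-posedness with decaying data is proved in [11]. Solitary waves on a nonzero background are treated in [12], and in work of Luo and Yang reported there, which also covers the stability of well-separated trains of fast waves. Finite-dimensional reductions of energy-dependent Schrödinger systems, and their integration by Abelian integrals, are developed in [13, 14, 15]. Our soliton construction starts from a reduction of this kind. What we add is a proof of global regularity and of the complete collision law for all $N$ and both families of waves. To our knowledge this result and the two real equivalences are new.

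Section 2 introduces the spin equations, their Lax representation and a reduction. Section 3 treats the curves. Section 4 recalls the linear problem of the ZIE and shows that it has no local unitary form. Section 5 proves the gauge equivalence, Section 6 constructs the solitons, and Section 7 concludes.

## 2. The two spin equations

All functions are smooth on a rectangle of the $(x,t)$-plane, possibly unbounded. For traceless $2\times2$ matrices put $\langle X,Y\rangle=\frac12\operatorname{tr}XY$.

### 2.1 Equations

A *spin* is a traceless matrix $A(x,t)$ with $A^2=I$. Its orthogonal complement is the sum of two null lines, on which $\operatorname{ad}A$ equals $2$ and $-2$. We call $A$ *regular* if $[A,A_x]\ne2A_x$ everywhere, that is, if $A_x$ has a nonzero component in the second line.

A regular spin determines a unique matrix $Z$, its *null field*, and a unique function $h$ by

$$[A,Z]=2Z,\qquad \langle Z,A_x\rangle=-1,\qquad A=Z_x+hZ. \tag{3}$$

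The last relation holds because $A-Z_x$ is orthogonal to both $A$ and $Z$. Put

$$K=\langle A_x,A_x\rangle,\qquad Q=\tfrac14K+\tfrac12h_x-\tfrac14h^2. \tag{4}$$

These are all local functions of $A$ and its $x$-derivatives.

**The Lorentzian equation.** Let $A$ be real, and fix real constants $\beta\ne0$ and $\varepsilon\ne0$. Define

$$u=Q-2\beta+\beta h/\varepsilon,\qquad r=\beta^2(h/\varepsilon-1). \tag{5}$$

With $f=u+\varepsilon h$, the equation is

$$A_t=W_x,\qquad W=\varepsilon[A_x,A]+(4\beta-2f)A+2f_xZ. \tag{6}$$

Its first term is the Heisenberg term $-\varepsilon[A,A_{xx}]$.

**The spherical equation.** Let $A=\mathbf S\cdot\boldsymbol\sigma$, where $\mathbf S$ is a real unit vector and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. Regularity now means $\mathbf S_x\neq0$, and

$$Z=-|\mathbf S_x|^{-2}(\mathbf S_x+i\,\mathbf S\times\mathbf S_x)\cdot\boldsymbol\sigma .$$

Fix $b>0$, put $\beta=ib$, and define

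$$u=\operatorname{Re}Q,\qquad r=b\operatorname{Im}Q-b^2. \tag{7}$$

The equation is

$$\mathbf S_t=4b\,\mathbf S\times\mathbf S_x-2u\,\mathbf S_x. \tag{8}$$

In both cases we call $u,r$ the *invariants* of the spin.

### 2.2 Lax representation

Introduce

$$q(\lambda)=\lambda+u-\frac r\lambda,\qquad a(\lambda)=4\lambda-2u,\qquad \mathcal J_\lambda=\tfrac12\partial_x^3+2q\,\partial_x+q_x. \tag{9}$$

Both (5) and (7) give $Q=q(\beta)$. Expanding in $\lambda$, we find for arbitrary $u,r$ that

$$q_t-\mathcal J_\lambda a=\mathcal E_1-\mathcal E_2/\lambda. \tag{10}$$

**Lemma 1.** *For a regular spin, $Z,Z_x,Z_{xx}$ form a basis of the traceless matrices, with*

$$\langle Z,Z\rangle=\langle Z,Z_x\rangle=\langle Z_x,Z_{xx}\rangle=0,\quad \langle Z_x,Z_x\rangle=-\langle Z,Z_{xx}\rangle=1,\quad \langle Z_{xx},Z_{xx}\rangle=4Q, \tag{11}$$

$$Z_{xxx}=-4QZ_x-2Q_xZ,\quad [Z_x,Z]=2Z,\quad [Z_{xx},Z]=2Z_x,\quad [Z_{xx},Z_x]=2Z_{xx}+8QZ. \tag{12}$$

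*Moreover, with $\alpha=-\langle Z,A_t\rangle$,*

$$Z_t=\alpha Z_x-\alpha_xZ,\qquad Q_t=\tfrac12\alpha_{xxx}+2Q\alpha_x+Q_x\alpha .$$

*Proof.* Relations (3) give $\langle Z,Z\rangle=0$, $\langle Z_x,Z_x\rangle=1$ and $[Z_x,Z]=2Z$. Differentiating the first two gives (11), except for its last entry. That entry follows by inserting $A_x=Z_{xx}+hZ_x+h_xZ$ in (4). The Gram determinant is nonzero, so we have a basis.

The formula for $Z_{xxx}$ is checked by pairing with this basis. The remaining brackets follow by differentiating $[Z_x,Z]=2Z$.

Since $Z_t$ is orthogonal to $Z$, it is a combination of $Z_x$ and $Z$. The conditions $\langle Z,A\rangle_t=0$ and $\langle Z_x,Z_x\rangle_t=0$ fix the two coefficients. Finally,

$$Z_{xxt}=\alpha Z_{xxx}+\alpha_xZ_{xx}-\alpha_{xx}Z_x-\alpha_{xxx}Z,$$

and $2Q_t=\langle Z_{xxt},Z_{xx}\rangle$. ∎

Put $P=Z_{xx}+4QZ$. Then $P_x=2Q_xZ$ and $[Z,P]=-2Z_x$.

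**Lemma 2.** *For a regular spin, each of (6) and (8) is equivalent to the pair*

$$Z_t=a(\beta)Z_x-a_xZ,\qquad \mathcal E_2=0. \tag{13}$$

*This pair implies $\mathcal E_1=0$.*

*Proof.* Write $a=a(\beta)$. By Lemma 1 the first equation in (13) means $\alpha=a$. Together with (10), it implies $\mathcal E_1-\mathcal E_2/\beta=0$. This proves the last assertion.

In the spherical case,

$$\alpha=|\mathbf S_x|^{-2}(\mathbf S_x+i\mathbf S\times\mathbf S_x)\cdot\mathbf S_t .$$

Hence $\alpha=4ib-2u$ is exactly (8). Since $\beta$ is imaginary and $\mathcal E_1,\mathcal E_2$ are real, this equation already forces $\mathcal E_2=0$.

In the Lorentzian case, the component of $A_x$ along $Z$ is $-\frac12KZ$. Therefore $\frac12[A_x,A]=A_x+KZ$, and (3), (4) give $P=\frac12[A_x,A]-hA+h_xZ$. Thus

$$W=aA-a_xZ+2\varepsilon P. \tag{14}$$

With $Z^\circ=aZ_x-a_xZ$ we obtain

$$W_x=Z^\circ_x+hZ^\circ+(ah_x+2a_xh+4\varepsilon Q_x)Z. \tag{15}$$

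Set $R=Z_t-Z^\circ$. Using $A=Z_x+hZ$ and $h=\varepsilon(1+r/\beta^2)$, we get

$$A_t-W_x=R_x+hR+\varepsilon\beta^{-2}\mathcal E_2Z .$$

The product of the right side with $Z$ is $a-\alpha$. So the right side vanishes exactly when $R=0$ and $\mathcal E_2=0$. ∎

The two equations have a common Lax representation. Let

$$\delta=q(\lambda)-Q=(\lambda-\beta)\Bigl(1+\frac{r}{\lambda\beta}\Bigr),$$

and consider

$$\Phi_x=U_1\Phi,\quad \Phi_t=V_1\Phi,\qquad U_1=-\delta Z,\quad V_1=-a(\lambda)\delta Z-2(\lambda-\beta)P. \tag{16}$$

The formulas for $P_x$ and $[Z,P]$ give

$$U_{1t}-V_{1x}+[U_1,V_1]=-\delta\,\bigl(Z_t-a(\beta)Z_x+a_xZ\bigr)-\frac{\lambda-\beta}{\lambda\beta}\,\mathcal E_2Z. \tag{17}$$

This vanishes for all $\lambda$ if and only if (13) holds.

### 2.3 Reduction

In the Lorentzian case, $\rho=0$ means $h=\varepsilon$. Then (12) gives

$$\tfrac12K_xZ=-A_{xx}-KA+\tfrac\varepsilon2[A_x,A],$$

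and (6) becomes

$$A_t+A_{xxx}+\tfrac32(KA)_x+\tfrac32\varepsilon[A,A_{xx}]=\bigl(6\beta-\tfrac32\varepsilon^2\bigr)A_x. \tag{18}$$

The formal limit $\varepsilon,\beta\to0$ is the reduction in [4, Eq. (25)].

The spin of [4] has constant $h=-2i\zeta$, where $\zeta^2=\beta$, even when $\rho\ne0$. Its $x$-derivatives therefore determine only the combination $u-r/\zeta^2$. Equations (6) and (8) close because $h$ is allowed to vary.

## 3. Motion of space curves and the ZIE

The real traceless matrices with the form $\langle\cdot,\cdot\rangle$ are the Minkowski space $\mathbb R^{2,1}$. A real spin is the tangent $A=\gamma_x$ of a spacelike curve parametrized by arclength, and (6) is the derivative of

$$\gamma_t=\varepsilon[\gamma_{xx},\gamma_x]+(4\beta-2f)\gamma_x+2f_xZ. \tag{19}$$

This law is local, and it is invariant under translations and $SO(2,1)$. It preserves arclength, because (15) and (11) give $\langle W_x,A\rangle=0$ identically.

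Where $K\neq0$, the curve has a Frenet frame

$$\mathbf e_1=A,\qquad \mathbf e_2=A_x/\kappa,\qquad \mathbf e_3=\tfrac12[A,\mathbf e_2],\qquad \kappa=|K|^{1/2}.$$

Let $K=\pm\kappa^2$. The torsion is defined by $\mathbf e_{2x}=\mp\kappa\mathbf e_1+\tau\mathbf e_3$, and then $\mathbf e_{3x}=\tau\mathbf e_2$. We have $Z=\mp(\mathbf e_2+\mathbf e_3)/\kappa$, so $h=\kappa_x/\kappa-\tau$. The invariants $K,h$ remain smooth where the Frenet frame degenerates.

A spherical spin is the tangent of a unit-speed curve in Euclidean $\mathbb R^3$ with curvature $\kappa=|\mathbf S_x|>0$. In its Frenet frame $Z=-(\mathbf e_2+i\mathbf e_3)\cdot\boldsymbol\sigma/\kappa$. The Frenet–Serret equations give $K=\kappa^2$ and $h=\kappa_x/\kappa+i\tau$.

Combining these formulas with Lemma 2 proves the geometric equivalence in one direction.

**Theorem 1.** *(a) Let a spacelike curve in $\mathbb R^{2,1}$ with regular tangent move by (19). Then the functions (5) solve (2). The substitution $(K,h)\mapsto(u,r)$ has the local inverse*

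$$h=\varepsilon(1+r/\beta^2),\qquad K=4(\beta+u-r/\beta)+h^2-2h_x .$$

*(b) Let the tangent of a curve in $\mathbb R^3$ with positive curvature obey (8). Then the functions*

$$u=\frac{\kappa_{xx}}{2\kappa}-\frac{3\kappa_x^2}{4\kappa^2}+\frac{\kappa^2+\tau^2}{4},\qquad 16r=8b\,\kappa\Bigl(\frac\tau\kappa\Bigr)_x-16b^2 \tag{20}$$

*solve (2).*

In case (b) the condition $r\ge0$ reads $\kappa(\tau/\kappa)_x\ge2b$. Thus a real $\rho$ makes the spin trace a spherical spiral, with strictly increasing geodesic curvature $\tau/\kappa$.

By (20), equation (8) can also be written as

$$\mathbf S_t=4b\,\mathbf S\times\mathbf S_x-\left(\frac{\mathbf S_x\cdot\mathbf S_{xxx}}{|\mathbf S_x|^2}-3\frac{(\mathbf S_x\cdot\mathbf S_{xx})^2}{|\mathbf S_x|^4}+\frac32\frac{|\mathbf S_{xx}|^2}{|\mathbf S_x|^2}\right)\mathbf S_x .$$

The bracket is Ahlfors' real Schwarzian derivative of the curve $\mathbf S$ [16].

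## 4. The linear problem of the ZIE

The Lax pair of the ZIE, as recalled in [4], is

$$\psi_{xx}=-q\psi,\qquad \psi_t=a\psi_x-\tfrac12a_x\psi .$$

In matrix form it is $\Psi_x=U\Psi$, $\Psi_t=V\Psi$, where

$$U=\begin{pmatrix}0&1\\-q&0\end{pmatrix},\qquad V=aU-\tfrac12a_x\sigma_3-\tfrac12a_{xx}E,\qquad E=\begin{pmatrix}0&0\\1&0\end{pmatrix}. \tag{21}$$

One has $U_t-V_x+[U,V]=-(q_t-\mathcal J_\lambda a)E$. By (10), compatibility for all $\lambda$ is equivalent to (2).

A real Euclidean Frenet–Serret system corresponds to a skew-Hermitian Lax matrix. The next statement shows that the identification of $U$ with such a system in [4] cannot be made real by a local change of gauge. The proof uses the characteristic element of Marvan [17].

**Proposition.** *Fix $\lambda\in\mathbb C\setminus\{0\}$. Let $m$ be a smooth $GL(2,\mathbb C)$-valued function of $x,t,u,\rho$ and finitely many $x$-derivatives of $u,\rho$. Then $\widetilde U=m_xm^{-1}+mUm^{-1}$ is not skew-Hermitian on any nonempty open set of these variables.*

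*Proof.* Vary $u$ by an arbitrary function $\eta$, and denote the variation by a prime. Put $\nabla=\partial_x-\operatorname{ad}\widetilde U$. Then

$$\widetilde U'=-\eta\,mEm^{-1}+\nabla(m'm^{-1}).$$

On the other hand, integration by parts gives

$$\widetilde U'=\eta\,C+\nabla(\cdots),\qquad C=\sum_j(-\nabla)^j\frac{\partial\widetilde U}{\partial(\partial_x^ju)},$$

where the dots denote a linear differential expression in $\eta$. A decomposition of this form is unique, as one sees by descending from the highest derivative of $\eta$. Hence $C=-mEm^{-1}$ is a nonzero nilpotent matrix.

If $\widetilde U$ were skew-Hermitian, $C$ would be skew-Hermitian too. A skew-Hermitian nilpotent matrix is zero, which is a contradiction. ∎

Theorem 1 avoids this obstruction in two ways. Part (a) changes the signature. In part (b), $u$ and $r$ are local in $\kappa,\tau$, while the inverse map requires solving (21).

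## 5. Gauge equivalence between the ZIE and the spin equations

We now prove the converse of Theorem 1.

**Theorem 2.** *Let $(u,r)$ be any smooth real solution of (2) on a rectangle.*

*(a) For all real nonzero $\beta,\varepsilon$, there is a regular solution of (19) on that rectangle with invariants $u,r$. It is unique up to a translation and an element of $SO(2,1)$.*

*(b) For every $b>0$, there is a regular solution of (8) on that rectangle with invariants $u,r$. It is unique up to a constant Möbius transformation of the sphere.*

*In both cases (16) is gauge equivalent to (21).*

*Proof.* Let $\Psi$ solve (21) with $\Psi=I$ at a base point. Put $g=\Psi|_{\lambda=\beta}$, which is real in case (a), and set

$$Z=g^{-1}Eg. \tag{22}$$

Differentiation gives

$$Z_x=-g^{-1}\sigma_3g,\qquad Z_{xx}+4q(\beta)Z=-2g^{-1}U(\beta)g,\qquad Z_t=a(\beta)Z_x-a_xZ .$$

In particular $[Z_x,Z]=2Z$, $\langle Z_x,Z_x\rangle=1$ and $\langle Z_{xx},Z_{xx}\rangle=4q(\beta)$.

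In case (a) define $A=Z_x+\varepsilon(1+r/\beta^2)Z$.

In case (b) define $A=[Z,Z^\dagger]/\operatorname{tr}(ZZ^\dagger)$. The nilpotent matrix $Z$ is unitarily similar to a strictly upper triangular one. Hence $A$ is Hermitian, $A^2=I$ and $[A,Z]=2Z$. The matrix $A-Z_x$ commutes with $Z$, so it is a multiple of $Z$.

In both cases $\langle Z,A_x\rangle=-\langle Z_x,A\rangle=-1$. Thus $A$ is regular, its null field is $Z$, and $Q=q(\beta)$. Formulas (5) or (7) return the given $u,r$. By Lemma 2, $A$ solves (6) or (8).

Next put $\Phi=g^{-1}\Psi$. We have

$$U(\lambda)-U(\beta)=-\delta E,\qquad V(\lambda)-V(\beta)=-a(\lambda)\delta E+4(\lambda-\beta)U(\beta).$$

Conjugation by $g^{-1}$ turns these matrices into $U_1$ and $V_1$, which proves the gauge equivalence. In case (a), the curve is given by a corrected Sym formula,

$$\gamma=Z-\varepsilon\,\partial_\lambda\Phi\big|_{\lambda=\beta}.$$

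Indeed, (16) and (14) give $\gamma_x=A$ and $\gamma_t=W$.

For uniqueness, take two solutions with the same invariants. By (12), their frames $(Z,Z_x,Z_{xx})$ at the base point have the same structure constants. They therefore differ by an automorphism of $\mathfrak{sl}(2)$. This is conjugation by a constant matrix in $GL(2,\mathbb R)$ in case (a), and in $GL(2,\mathbb C)$ in case (b). By (12) and (13), the two frames solve the same linear system in $x$ and $t$. Hence they differ by this conjugation everywhere.

In case (a), the conjugations form $SO(2,1)$, and $\gamma_x,\gamma_t$ determine $\gamma$ up to a translation. In case (b), the point $\mathbf S\in S^2=\mathbb{CP}^1$ is the image line of $Z$, on which conjugation acts by a Möbius transformation. Conversely, constant conjugations preserve $Q$ and (13), so they map solutions to solutions with the same invariants. ∎

The reconstruction uses only linear equations, so it creates no singularities. Wu and Shao [11, Theorem 1.2] prove that (1) has a unique solution in $C([0,\infty);H^s\times H^s)$ for all data in $H^s(\mathbb R)\times H^s(\mathbb R)$, $s\geq2$. (Their $u$ is our $2u$.) Applying Theorem 2, and matching the constant transformation at $t=0$, gives the following.

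**Corollary.** *Suppose that a regular initial spin on $\mathbb R$ has invariants $u_0$ and $\rho_0^2/16$, with $u_0,\rho_0\in\bigcap_sH^s(\mathbb R)$. Then (6), respectively (8), has a smooth regular solution with this initial value for all $t\geq0$.*

## 6. N-soliton solutions

### 6.1 Statement

Fix a background $u_\infty\in\mathbb R$, $\rho_\infty>0$, and put $r_\infty=\rho_\infty^2/16$. The function

$$q_\infty(\lambda)=\lambda+u_\infty-r_\infty/\lambda$$

has two zeros $\lambda_-<0<\lambda_+$. It is negative on the two gaps $(-\infty,\lambda_-)$ and $(0,\lambda_+)$. Let $k(\lambda)=\sqrt{-q_\infty(\lambda)}$, with $\operatorname{Re}k>0$ on the gaps and off the real axis.

Choose any $\lambda_1<\dots<\lambda_N$ in the gaps. Put

$$k_j=k(\lambda_j),\qquad c_j=2u_\infty-4\lambda_j,$$

and let $\lambda_j^*\in\{\lambda_-,\lambda_+\}$ be the right endpoint of the gap containing $\lambda_j$. Define the even positive profile $\chi_j(\xi)$ by

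$$|\xi|=\int_{\lambda_j+\chi_j^2}^{\lambda_j^*}\frac{ds}{2k(s)(s-\lambda_j)}. \tag{23}$$

Then $\chi_j\sim e^{-k_j(\xi-\theta_j^0)}$ as $\xi\to+\infty$, for some constant $\theta_j^0$.

For real unknowns $\varphi_1,\dots,\varphi_N$ set

$$G(\lambda)=1+\sum_j\frac{\varphi_j^2}{\lambda_j-\lambda},\qquad u=u_\infty+2\sum_j\varphi_j^2,\qquad \rho=\frac{\rho_\infty}{G(0)}. \tag{24}$$

With $q,a$ given by (9), consider

$$\varphi_{j,xx}=-q(\lambda_j)\varphi_j,\qquad \varphi_{j,t}=a(\lambda_j)\varphi_{j,x}+u_x\varphi_j. \tag{25}$$

**Theorem 3.** *For every $\theta\in\mathbb R^N$, system (24)–(25) has exactly one smooth solution on $\mathbb R^2$ with $G(0)>0$ and*

$$\varphi_j\sim e^{-k_j(x-c_jt-\theta_j)}\qquad(x\to+\infty).$$

*The functions $u,\rho$ solve (1). They are bounded, and $\inf\rho>0$. As $t\to\pm\infty$, uniformly in $x$,*

$$u=u_\infty+2\sum_j\chi_j^2+o(1),\qquad \rho=\rho_\infty-\sum_j\frac{\rho_\infty\chi_j^2}{\lambda_j+\chi_j^2}+o(1),$$

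*where $\chi_j$ is evaluated at $x-c_jt-x_j^\pm$. The positions are*

$$x_j^+=\theta_j-\theta_j^0-\sum_{l<j}\Delta_{jl},\qquad x_j^-=\theta_j-\theta_j^0-\sum_{l>j}\Delta_{jl}, \tag{26}$$

$$\Delta_{jl}=\mathrm{p.v.}\!\int_{\lambda_l}^{\lambda_l^*}\frac{ds}{k(s)(s-\lambda_j)}. \tag{27}$$

### 6.2 Proof

**Step 1: two commuting flows.** Put $p_j=\varphi_{j,x}$. Equations (25), with the $x$-derivative of the second one, define vector fields $\partial_x,\partial_t$ on the open set $\{G(0)>0\}$ of the $(\varphi,p)$-space $\mathbb R^{2N}$. Both vanish at the origin.

Write $G=1-n/\lambda-n_1/\lambda^2-\cdots$, so that $n=\sum\varphi_j^2$. From (25),

$$\mathcal J_{\lambda_j}\varphi_j^2=0,\qquad (\varphi_j^2)_t=a(\lambda_j)(\varphi_j^2)_x-a_x\varphi_j^2 .$$

We divide by $\lambda_j-\lambda$ and sum. Since $q(\lambda)-q(\lambda_j)=(\lambda-\lambda_j)(1+r/(\lambda\lambda_j))$ and $rG(0)^2=r_\infty$, we obtain

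$$\mathcal J_\lambda G=u_x-2n_x-\frac{2rG(0)_x+r_xG(0)}{\lambda}=0,\qquad G_t=aG_x-a_xG. \tag{28}$$

At $\lambda=0$, the second identity is the equation for $\rho$ in (1). The coefficients of $\lambda^{-1}$ at infinity give

$$\tfrac12n_{xxx}+2n_{1x}+2un_x+u_xn+r_x=0,\qquad n_t=4n_{1x}-2un_x+2u_xn .$$

Eliminating $n_1$ yields $\mathcal E_1=0$. Thus (21) is compatible at each $\lambda_j$, which means that the two vector fields commute.

Next define

$$F=\tfrac12G_x=\sum_j\frac{\varphi_jp_j}{\lambda_j-\lambda},\qquad H=\tfrac12G_{xx}+qG=\sum_j\frac{p_j^2}{\lambda_j-\lambda}+\lambda+u_\infty+n-\frac{r_\infty}{\lambda G(0)} .$$

By (10) and (28), $\mathcal D=GH-F^2$ satisfies $\mathcal D_x=G\mathcal J_\lambda G=0$ and $\mathcal D_t=a\mathcal D_x=0$. So the set

$$\Lambda=\{(\varphi,p):\ G(0)>0,\ \ GH-F^2\equiv q_\infty(\lambda)\} \tag{29}$$

is invariant under both flows. It contains the origin.

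**Step 2: $\Lambda$ is compact.** Take a point of $\Lambda$. The poles of $G$ are the $\lambda_j$ with $\varphi_j\neq0$, and $G$ increases between them. Each pole $\lambda_j$ is followed by exactly one zero $\nu_j$ before the next pole, and

$$G=\prod_{\varphi_j\ne0}\frac{\lambda-\nu_j}{\lambda-\lambda_j}.$$

As $\lambda\to\nu_j$, the product $GH$ tends to $0$, or to $-G_\lambda(\nu_j)p_l^2$ if $\nu_j=\lambda_l$. Hence (29) gives $q_\infty(\nu_j)\le0$. If $\lambda_j<0$, then $G(0)>0$ forces $\nu_j<0$. In all cases, therefore,

$$\lambda_j<\nu_j\le\lambda_j^*.$$

It follows that $n=\sum(\nu_j-\lambda_j)$ is bounded, and that $G(0)=\prod\nu_j/\lambda_j$ lies between positive constants. The coefficient of $\lambda^{-1}$ in (29) then bounds $\sum p_j^2$. So $\Lambda$ is compact, and both flows are complete on it.

**Step 3: existence and uniqueness.** Put $Y_j=q_\infty(\lambda_j)-q(\lambda_j)$. It is a smooth function of $\varphi$ of size $O(n)$. At $t=0$, the first equation of (25) with the prescribed asymptotics is equivalent to

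$$\varphi_j(x)=e^{-k_j(x-\theta_j)}+\int_x^\infty\frac{\sinh k_j(s-x)}{k_j}\,Y_j\varphi_j\,ds .$$

Use the norm $\max_j\sup_{x\ge x_0}e^{k_j(x-\theta_j)}|\varphi_j|$. On its ball of radius 2, the $Y_j$ decay exponentially, so the right side is a contraction for large $x_0$. This gives a unique orbit. It tends to the origin, hence lies in $\Lambda$, and the commuting flows extend it uniquely to $\mathbb R^2$.

The $t$-flow is continuous and fixes the origin. So, as $x\to+\infty$, the matrix $V(\lambda_j)$ tends to

$$-c_j\begin{pmatrix}0&1\\k_j^2&0\end{pmatrix},$$

uniformly for bounded $t$. At $t=0$, the vector $e^{k_j(x-\theta_j)}(\varphi_j,p_j)$ tends to $(1,-k_j)$. This is an eigenvector of the limiting matrix with eigenvalue $k_jc_j$. The prescribed asymptotics therefore hold for all $t$.

**Step 4: localization.** Let $G_j,F_j,H_j$ be the values at $\lambda_j$ of $G,F,H$ with their $j$-th pole terms removed. The residue of (29) at $\lambda_j$ gives

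$$G_jp_j^2-2F_j\varphi_jp_j+H_j\varphi_j^2=0 .$$

The vector $(\varphi_j,p_j)$ never vanishes, since it is a nonzero solution of a linear system. Hence there is a smooth real function $M_j$ with

$$F_j\varphi_j-G_jp_j=M_j\varphi_j,\qquad H_j\varphi_j-F_jp_j=M_jp_j .$$

It is bounded, because $M_j^2=F_j^2-G_jH_j$.

Removing the pole terms from $G_x=2F$ and $F_x=H-qG$ gives

$$G_{j,x}=2F_j,\qquad F_{j,x}=H_j-q(\lambda_j)G_j+(1+r/\lambda_j^2)\varphi_j^2 .$$

Differentiating the first relation for $M_j$, we find $M_{j,x}=(1+r/\lambda_j^2)\varphi_j^2$.

Thus each $\varphi_j$ is square integrable in $x$. All its derivatives are bounded, so $(\varphi,p)\to0$ at both ends. There $M_j^2\to k_j^2$. Since $M_j$ is strictly increasing,

$$\int_{\mathbb R}(1+r/\lambda_j^2)\varphi_j^2\,dx=2k_j\quad\text{for all }t. \tag{30}$$

In particular, the $Y_j$ are bounded in $L^1(\mathbb R)$ uniformly in $t$.

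For $Y\in L^1$ and $\operatorname{Re}k>0$, the solutions of $\psi_{xx}=(k^2+Y)\psi$ that decay at $+\infty$ are the multiples of the Jost solution $e^{-kx}y$, where

$$y(x)=1+\int_x^\infty\frac{1-e^{-2k(s-x)}}{2k}\,Yy\,ds,\qquad |y|\le e^{\|Y\|_1/|k|}. \tag{31}$$

Consequently $|\varphi_j|\le Ce^{-k_j(x-c_jt)}$, with $C$ independent of $x,t$.

At $-\infty$, $\varphi_j$ is a multiple of the left Jost solution. The argument of Step 3, with the eigenvector $(1,k_j)$, shows that the coefficient is proportional to $e^{-k_jc_jt}$. The two estimates together give

$$|\varphi_j(x,t)|\le Ce^{-k_j|x-c_jt|}. \tag{32}$$

**Step 5: separation into solitary waves.** Take any sequence of times tending to $+\infty$ or to $-\infty$. By compactness of $\Lambda$, along a subsequence the solution converges locally uniformly in every frame $\xi=x-c_jt$. The $c_j$ are distinct, so by (32) only the $j$-th component survives in the $j$-th frame. By (30) and dominated convergence, this component is nonzero.

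For one component, (29) reads $p_j^2=\varphi_j^2k(\lambda_j+\varphi_j^2)^2$. The limit is therefore $\pm\chi_j(\xi-x_j)$ for some $x_j$. By (32), the convergence of $\varphi_j$ is uniform on $\mathbb R$ and holds in $L^2$.

To find $x_j$, let $Y^{(l)}(\xi;\lambda)=q_\infty-q$ be the potential of the single wave $\chi_l$. Let $y^{(l)}$ be the corresponding solution of (31), and put

$$T_l(\lambda)=y^{(l)}(-\infty)=1+\frac1{2k}\int_{\mathbb R} Y^{(l)}y^{(l)}\,d\xi .$$

Along the subsequence,

$$Y_j-\sum_lY^{(l)}(x-c_lt-x_l;\lambda_j)\to0\quad\text{in }L^1 .$$

The solutions $y$ of (31) for $Y_j$ are uniformly bounded and equicontinuous. We pass to the limit in (31) in each frame, proceeding from right to left.

In the $l$-th frame the limit solves the equation for $y^{(l)}(\xi-x_l)$, with the term $1$ replaced by a constant $B_l$. For the rightmost wave, $B_l=1$. The $l$-th wave adds $B_l(T_l-1)$ to the constant for all waves on its left, so the next constant is $B_lT_l$. Thus $B_j=\prod T_l(\lambda_j)$, the product being over the waves to the right of the $j$-th.

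Now compare the two representations

$$\varphi_j=e^{-k_j(\xi-\theta_j)}y,\qquad \chi_j(\xi)=e^{-k_j(\xi-\theta_j^0)}y^{(j)}(\xi).$$

They give

$$x_j=\theta_j-\theta_j^0+k_j^{-1}\sum_{l\text{ to the right}}\ln|T_l(\lambda_j)|. \tag{33}$$

**Step 6: the phase shifts.** On $\Lambda$, wherever $G(\lambda)\ne0$, the form

$$dw=\frac{2k(\lambda)\,(dx+a(\lambda)\,dt)}{G(\lambda)} \tag{34}$$

is closed by (28). The functions $\psi_\pm=G^{1/2}e^{\pm w/2}$ solve the scalar Lax pair. The $x$-equation reduces to (29), and the $t$-equation to (28).

Apply this to the single wave $\chi_l$, with $\lambda$ nonreal. Then

$$G=\frac{\nu-\lambda}{\lambda_l-\lambda},\qquad \nu=\lambda_l+\chi_l^2,$$

and $G^{1/2}\to1$ at both ends. The Jost solution is a multiple of $\psi_-$. Changing the variable by (23), we get

$$T_l(\lambda)=\exp\left(k(\lambda)\int_{\mathbb R}\Bigl(\frac1G-1\Bigr)d\xi\right)=\exp\left(-k(\lambda)\int_{\lambda_l}^{\lambda_l^*}\frac{ds}{k(s)(s-\lambda)}\right).$$

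By (31), $T_l$ is continuous at $\lambda_j$. Letting $\lambda\to\lambda_j$, the Sokhotski–Plemelj formula gives $|T_l(\lambda_j)|=e^{-k_j\Delta_{jl}}$.

The waves to the right of the $j$-th have $l<j$ as $t\to+\infty$, and $l>j$ as $t\to-\infty$. So (33) is (26). The result does not depend on the subsequence, and hence the full limits exist. The asymptotics of $u$ and $\rho$ follow from (24) and (32). ∎

### 6.3 Formulas for the solitons and their spins

Theorem 3 has two families of waves. Those with $\lambda_j<0$ raise $\rho$, and those with $\lambda_j>0$ lower it. For $(u_\infty,\rho_\infty)=(0,1)$ their speeds fill $(1,\infty)$ and $(-1,0)$, in agreement with the classification of solitary waves reported in [12].

For two waves with $\lambda_1<0<\lambda_2$, the total shifts are $\Delta_{12}>0$ and $-\Delta_{21}>0$. Thus *both* waves are displaced to the right by the collision. For $u_\infty=r_\infty=0$, the integral (27) gives the KdV value

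$$\Delta_{jl}=k_j^{-1}\ln\left|\frac{k_j+k_l}{k_j-k_l}\right| .$$

The solutions can be integrated by quadratures. Work where all $\varphi_j$ and all $\mu_i=F(\nu_i)=\pm k(\nu_i)$ are nonzero. By (28),

$$d\nu_i=-\frac{2\mu_i\,(dx+a(\nu_i)\,dt)}{G_\lambda(\nu_i)} .$$

Expanding $1/G$ and $a/G$ in partial fractions and setting $\lambda=\lambda_j$ gives

$$\sum_i\frac{d\nu_i}{2\mu_i(\lambda_j-\nu_i)}=dx-c_j\,dt,\qquad u=u_\infty+2\sum_i(\nu_i-\lambda_i),\qquad \rho=\rho_\infty\prod_i\frac{\lambda_i}{\nu_i} .$$

This is an inversion problem for elliptic integrals of the third kind.

Finally, take $w$ from (34) at $\lambda=\beta$. Forming $g$ from $-\psi_+$ and $\psi_-$ in (22) gives

$$Z=\frac{G(\beta)}{2k(\beta)}\begin{pmatrix}1&-e^{-w}\\e^{w}&-1\end{pmatrix}.$$

For real $\beta<\min(\lambda_1,\lambda_-)$ we have $G(\beta)\geq1$, and the $N$-soliton solution of (6) is

$$A=Z_x+\varepsilon(1+r/\beta^2)Z .$$

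For $\beta=ib$ we have $G(\beta)\ne0$, since all zeros of $G$ are real. The $N$-soliton solution of (8) is

$$S_1+iS_2=\frac{e^{i\operatorname{Im}w}}{\cosh\operatorname{Re}w},\qquad S_3=-\tanh\operatorname{Re}w .$$

Since $1/G-1$ is integrable in $x$ and $\operatorname{Re}k(\beta)>0$, this is at each time a domain wall joining the two poles of the sphere.

## 7. Conclusion

The ZIE, in the form (2), is equivalent to each of the real single-spin equations (6) and (8), up to the finite-dimensional groups in Theorem 2. The first equation is a local motion of curves in Minkowski space. The second is a Möbius-invariant motion of the tangent of a Euclidean curve. On every background of positive density, all three systems have globally smooth $N$-soliton solutions, and the collisions of the ZIE waves are described by (26)–(27).

The Proposition concerns only the standard Lax matrix. We have not classified all $\mathfrak{su}(2)$-valued zero-curvature representations of the ZIE. This question and the stability of the $N$-solitons through their collisions are not settled here.
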